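\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\textbf{A short proof of Li's formula for the greatest Ricci
lower bound of a toric Fano manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We reprove Chi Li's formula for the greatest Ricci lower
bound of a toric Fano manifold, including the existence of a
K\"ahler--Einstein metric when the barycenter vanishes. The a priori
estimate comes from averaging the tangent planes of the potential.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ with a K\"ahler form
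$\omega\in2\pi c_1(X)$. Define $h_\omega$ by
$\Ric(\omega)-\omega=\ddb h_\omega$ and
$\int_Xe^{h_\omega}\omega^n=\int_X\omega^n$. Aubin's continuity path is
\begin{equation}\tag*{$(*)_t$}
\omega_\phi^n=e^{h_\omega-t\phi}\omega^n,\qquad
\omega_\phi=\omega+\ddb\phi>0,
\end{equation}
and a solution at $t=1$ gives a K\"ahler--Einstein metric. Let $S$ be
the set of $t\in[0,1]$ for which $(*)_t$ has a smooth solution. We use
two classical facts, valid on every Fano manifold \cite{Yau,A,BM,T}.
\begin{itemize}
\item[(a)] $S$ contains $[0,\tau]$ for some $\tau>0$. At a solution
with $0<t<1$ the linearized operator
$\operatorname{tr}_{\omega_\phi}\ddb+t$ is invertible, so that
$S\cap(0,1)$ is open.
\item[(b)] If $t_i\to t\in(0,1]$ and the equations $(*)_{t_i}$ have
uniformly bounded solutions, then $t\in S$.
\end{itemize}

Tian \cite{T2} found manifolds on which the number
\[
R(X)=\sup\big(S\cap[0,1)\big)
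\]
is smaller than $1$. Sz\'ekelyhidi \cite[Theorem 1]{S} proved that
$t\in[0,1)$ belongs to $S$ exactly when some K\"ahler form
$\omega'\in2\pi c_1(X)$ has $\Ric(\omega')>t\omega'$. Thus $R(X)$ is
the greatest Ricci lower bound of $X$. It does not depend on $\omega$,
and allowing $t=1$ in the supremum would not change it. As in
\cite{L}, his theorem serves only to interpret $R(X)$ and to let us
choose $\omega$.

Now let $X_\triangle$ be a toric Fano manifold with reflexive polytope
$\triangle\subset\R^n$. The origin $O$ lies in the interior
$\triangle^\circ$. Let $P_c$ be the barycenter of $\triangle$. When
$P_c\ne O$, let $Q$ be the point where the ray from $P_c$ through $O$
leaves $\triangle$.

\begin{thm}[Li \cite{L}; Wang--Zhu \cite{WZ} for $P_c=O$]\label{main}
When $P_c\neq O$,
\[
R(X_\triangle)=\frac{|\overline{OQ}|}{|\overline{P_cQ}|}.
\]
When $P_c=O$, the manifold $X_\triangle$ carries a K\"ahler--Einstein
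metric and $R(X_\triangle)=1$.
\end{thm}

Li's proof starts from the estimates of Wang and Zhu, which use John's
ellipsoid, the Monge--Amp\`ere comparison principle, volume bounds for
sublevel sets and a Harnack inequality. It then follows a diverging
sequence of minimum points to a face of $\triangle$. Berman and
Berndtsson \cite[Theorem 2.18]{BB} gave a variational proof, through
coercivity of the Ding functional and the existence and regularity of
its maximizers. The formula also follows from equivariant K-stability
\cite{DS}, or from the toric computation of the $\delta$-invariant
\cite{BJ} and the theorem $R=\min\{1,\delta\}$ of \cite{BBJ,CRZ}.

The proof below needs none of these tools. On the open orbit $(*)_t$
reads $\det D^2u=e^{-w}$, with $u$ and $w$ convex. Adding two tangent
plane inequalities and integrating against $e^{-w}dx$ shows that, up
to a uniform constant, $w$ lies above the support function of
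\[
tP_c+(1-t)\triangle .
\]
As long as $O$ is interior to this polytope, $e^{-w}$ therefore decays
exponentially, and Morrey's inequality bounds $\phi$. The origin
reaches the boundary of this polytope at
$t=|\overline{OQ}|/|\overline{P_cQ}|$. When $P_c=O$, a second
averaging argument gives a bound that persists as $t\to1$.

\begin{rem}
The reduction to $\R^n$ and the identity $\int Dw\,e^{-w}=0$ are from
\cite{WZ}, and the upper bound for $R(X_\triangle)$ is Li's argument.
The use of Morrey's inequality on the Legendre transform follows
Donaldson \cite{D}. The identity
$\int x\cdot Dw\,e^{-w}=n\int e^{-w}$ is standard for log-concave
measures (compare \cite[Section 2]{CK}), and combining it with tangent
planes is the usual route to Fradelizi's inequality \cite{F}. For the
equation at $t=1$, a priori bounds up to translation appear in
\cite[Section 3]{D}, \cite[Lemma 2.3]{K} and
\cite[Proposition 3.5]{BR}; our \eqref{growth} is a bound of that
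kind. The contribution of this note is to apply the averaging to the
two summands of $w$ at different points. This gives estimates along
the continuity path with no unknown translation.
\end{rem}

\section{Estimates for the real Monge--Amp\`ere equation}

We work in the setting of \cite{WZ}. On the open orbit
$(\mathbb C^*)^n$ put $x_j=\log|z_j|^2$. Let
$V=\operatorname{Vol}(\triangle)$ and take the Fubini--Study form
$\omega=\ddb u_0$ of the anticanonical embedding:
\[
u_0(x)=\log\sum_{p\in\triangle\cap\mathbb Z^n}e^{p\cdot x}+c,
\qquad\text{with $c$ chosen so that }\int_{\R^n}e^{-u_0}dx=V.
\]
Then $e^{h_\omega}=e^{-u_0}/\det D^2u_0$. The letter $C$ will denote
constants that depend only on $\triangle$. The support function
$v(x)=\max_{y\in\triangle}x\cdot y$ satisfies
\begin{equation}\label{support}
|u_0-v|\le C,\qquad r|x|\le v(x)\le L|x|,
\end{equation}
where $r=\operatorname{dist}(O,\partial\triangle)>0$ and
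$L=\max_{y\in\triangle}|y|$.

Throughout this section $\phi$ solves $(*)_t$ with $0<t<1$. Its
rotations by $(S^1)^n$ are again solutions. The derivative of $\phi$
along any generator of this action thus lies in the kernel of the
linearized operator, and vanishes by (a). So $\phi$ is a function of
$x$, and $(*)_t$ becomes
\begin{equation}\tag*{$(**)_t$}
\det D^2u=e^{-w},\qquad u=u_0+\phi,\qquad w=tu+(1-t)u_0 .
\end{equation}
Since $D^2u>0$ and $u-v$ is bounded, $Du$ is a diffeomorphism from
$\R^n$ onto $\triangle^\circ$. The same holds for $Du_0$. In
particular $u$, $u_0$ and $w$ are $L$-Lipschitz. By $(**)_t$,
\[
d\mu=V^{-1}e^{-w}dx
\]
is a probability measure, and $Du$ carries it to the uniform
probability measure on $\triangle$.

\begin{lem}\label{basic}
We have $w\ge-C$, and
\begin{equation}\label{ident}
\int Du\,d\mu=P_c,\qquad \int Dw\,d\mu=0,\qquad
\int x\cdot Dw\,d\mu=n .
\end{equation}
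\end{lem}

\begin{proof}
For every $x$,
\[
V=\int e^{-w(x+\xi)}d\xi\ge e^{-w(x)}\int e^{-L|\xi|}d\xi,
\]
which bounds $w$ from below. The first identity is the change of
variables $y=Du(x)$. The other two say that $D(e^{-w})$ and
$\operatorname{div}(xe^{-w})$ have integral zero. There are no
boundary terms, because $w-v$ is bounded for each fixed solution and
so $e^{-w}$ decays exponentially.
\end{proof}

Here is the main estimate.

\begin{prop}\label{key}
For all $\xi\in\R^n$,
\begin{equation}\label{keyest}
t\,u(\xi)\ge t\,P_c\cdot\xi-C .
\end{equation}
Consequently $w(\xi)\ge t\,P_c\cdot\xi+(1-t)v(\xi)-C$.
\end{prop}

\begin{proof}
By convexity, for every $x$,
\begin{align}
u(\xi)&\ge u(x)+Du(x)\cdot(\xi-x),\label{tan1}\\
u_0(0)&\ge u_0(x)-Du_0(x)\cdot x.\label{tan2}
\end{align}
Adding these with weights $t$ and $1-t$ gives
\[
t\,u(\xi)+(1-t)u_0(0)\ \ge\ w(x)-x\cdot Dw(x)+t\,Du(x)\cdot\xi .
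\]
Integrate against $d\mu(x)$. By Lemma \ref{basic}, the integral of the
right side is at least $-C-n+tP_c\cdot\xi$. This proves
\eqref{keyest}, and \eqref{support} gives the bound for $w$.
\end{proof}

Linear growth of $w$ is all that the $C^0$-estimate requires.

\begin{prop}\label{czero}
If $w(x)\ge\varepsilon|x|-K$ on $\R^n$ with $\varepsilon>0$, then
$\sup|\phi|$ is bounded in terms of $\varepsilon$, $K$ and $\triangle$.
\end{prop}

\begin{proof}
The Legendre transform $\psi(y)=\sup_x(x\cdot y-u(x))$ is smooth and
bounded on $\triangle^\circ$, and $D\psi=(Du)^{-1}$. Morrey's
inequality on the convex domain $\triangle^\circ$
(\cite[Lemma 7.16]{GT} with H\"older's inequality) and the
substitution $y=Du(x)$ give
\[
(\osc\psi)^{n+1}\le C\int_{\triangle^\circ}|D\psi|^{n+1}dy
=C\int|x|^{n+1}e^{-w}dx
\le Ce^K\int|x|^{n+1}e^{-\varepsilon|x|}dx .
\]
From $u(x)=\sup_{y\in\triangle^\circ}(x\cdot y-\psi(y))$ we get
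$-\sup\psi\le u-v\le-\inf\psi$. Hence $\osc\phi\le\osc\psi+C$ by
\eqref{support}. Finally $\phi$ vanishes somewhere, because
$\int e^{-t\phi}e^{-u_0}dx=V=\int e^{-u_0}dx$. Thus
$\sup|\phi|\le\osc\phi$.
\end{proof}

These two propositions suffice to compute $R(X_\triangle)$ in all
cases. The next one is needed only to produce the K\"ahler--Einstein
metric.

\begin{prop}\label{endpoint}
If $P_c=O$ and $\frac12\le t<1$, then
$w(x)\ge\frac\kappa2|x|-C$, where
\[
\kappa=\min_{|e|=1}\frac1V\int_\triangle\max(y\cdot e,0)\,dy>0 .
\]
\end{prop}

\begin{proof}
By \eqref{ident}, both $Du$ and $Du_0$ have $\mu$-mean zero. Hence
\[
A=\int(x-a)\cdot Du\,d\mu,\qquad B=\int(x-a)\cdot Du_0\,d\mu
\]
do not depend on $a\in\R^n$, and $tA+(1-t)B=n$. Taking $a$ to be the
minimum point of $u_0$ shows that $B\ge0$. Therefore $A\le2n$.

From now on let $a$ be the minimum point of $u$. Put $f=u-u(a)$ and
$g(x)=(x-a)\cdot Du(x)$. Then $0\le f\le g$ by convexity, and
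$\int g\,d\mu\le2n$. By \eqref{tan1},
\[
Du(x)\cdot(\xi-a)\le f(\xi)-f(x)+g(x)\le f(\xi)+g(x).
\]
The last expression is nonnegative, so it also bounds the positive
part of the first. Integrating against $d\mu(x)$, we obtain
\begin{equation}\label{growth}
\kappa|\xi-a|\le f(\xi)+2n .
\end{equation}
A second integration, against $d\mu(\xi)$, gives
$M:=\int|\xi-a|\,d\mu(\xi)\le4n/\kappa$.

To bound $a$, combine the Lipschitz bound for $u_0$ with \eqref{tan2}:
\[
u_0(a)\le\int u_0\,d\mu+LM\le u_0(0)+B+LM\le u_0(0)+2LM .
\]
So $|a|\le C$ by \eqref{support}. Now $w=tf+tu(a)+(1-t)u_0$. The last
two terms are at least $-C$ by \eqref{keyest} and \eqref{support},
and $tf(x)\ge\frac\kappa2|x|-C$ by \eqref{growth}.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $P_c\ne O$, put $\rho=|\overline{OQ}|/|\overline{P_cQ}|\in(0,1)$.
If $P_c=O$, put $\rho=1$ and $Q=O$. In both cases $Q\in\triangle$ and
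\begin{equation}\label{rho}
\rho P_c+(1-\rho)Q=O .
\end{equation}
We show that $S\cap[0,1)=[0,\rho)$, which gives $R(X_\triangle)=\rho$.

\medskip\noindent\textbf{Upper bound.}
We may assume $P_c\neq O$. If $t\in S\cap(0,1)$, then by \eqref{ident}
\[
-\frac t{1-t}P_c=\int Du_0\,d\mu\in\triangle^\circ .
\]
The point $Q=-\frac\rho{1-\rho}P_c$ of the same ray lies on
$\partial\triangle$. Hence $t<\rho$.

\medskip\noindent\textbf{Lower bound.}
By \eqref{rho}, $P_c\cdot x\ge-\frac{1-\rho}\rho\,v(x)$ for all $x$.
Proposition \ref{key} therefore gives, for every solution with $0<t<1$,
\begin{equation}\label{final}
w\ge\Big(1-\frac t\rho\Big)v-C .
\end{equation}
Let $T=\sup\{s:[0,s]\subset S\}$, which is positive by (a), and
suppose that $T<\rho$. For $0<t<T$ we then have
$w(x)\ge(1-T/\rho)\,r|x|-C$, so the solutions are uniformly bounded by
Proposition \ref{czero}. By (b), $T\in S$. By (a), $S$ contains a
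neighborhood of $T$, contrary to the definition of $T$. Thus
$[0,\rho)\subset S$.

\medskip\noindent\textbf{The K\"ahler--Einstein metric.}
If $P_c=O$, we have just shown that $[0,1)\subset S$. By Propositions
\ref{endpoint} and \ref{czero}, the solutions are uniformly bounded
for $\frac12\le t<1$. Hence $1\in S$ by (b). \qed

\section{Examples}

We record what \eqref{final} says on the two surfaces considered in
\cite{S,L}.

\begin{exmp}
For $\mathbb P^2$ blown up at one point, take the polygon with vertices
$(-1,0)$, $(0,-1)$, $(2,-1)$, $(-1,2)$. Here
$P_c=(\frac1{12},\frac1{12})$ and $Q=(-\frac12,-\frac12)$. The estimate
is $w\ge(1-\frac76t)v-C$, and $R=\frac67$.
\end{exmp}

\begin{exmp}
For $\mathbb P^2$ blown up at two points, take
$\triangle=[-1,1]^2\cap\{y_1+y_2\le1\}$. Here
$P_c=(-\frac2{21},-\frac2{21})$ and $Q=(\frac12,\frac12)$. The estimate
is $w\ge(1-\frac{25}{21}t)v-C$, and $R=\frac{21}{25}$.
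\end{exmp}

\begin{thebibliography}{99}
\small
\bibitem{A} T. Aubin, R\'eduction du cas positif de l'\'equation de
Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la
d\'emonstration d'une in\'egalit\'e, J. Funct. Anal. 57 (1984),
143--153.

\bibitem{BM} S. Bando, T. Mabuchi, Uniqueness of Einstein K\"ahler
metrics modulo connected group actions, Adv. Stud. Pure Math. 10
(1987), 11--40.

\bibitem{BB} R. Berman, B. Berndtsson, Real Monge--Amp\`ere equations
and K\"ahler--Ricci solitons on toric log Fano varieties, Ann. Fac.
Sci. Toulouse Math. 22 (2013), 649--711; arXiv:1207.6128.

\bibitem{BBJ} R. Berman, S. Boucksom, M. Jonsson, A variational
approach to the Yau--Tian--Donaldson conjecture, J. Amer. Math. Soc. 34
(2021), 605--652.

\bibitem{BJ} H. Blum, M. Jonsson, Thresholds, valuations, and
K-stability, Adv. Math. 365 (2020), 107062.

\bibitem{BR} G. Bonnet, Y. A. Rubinstein, Quantitative stability and
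numerical resolution of the moment measure problem, arXiv:2604.09914.

\bibitem{CRZ} I. Cheltsov, Y. A. Rubinstein, K. Zhang, Basis log
canonical thresholds, local intersection estimates, and asymptotically
log del Pezzo surfaces, Selecta Math. 25 (2019).

\bibitem{CK} D. Cordero-Erausquin, B. Klartag, Moment measures,
J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{DS} V. Datar, G. Sz\'ekelyhidi, K\"ahler--Einstein metrics
along the smooth continuity method, Geom. Funct. Anal. 26 (2016),
975--1010.

\bibitem{D} S. K. Donaldson, K\"ahler geometry on toric manifolds, and
some other manifolds with large symmetry, arXiv:0803.0985.

\bibitem{F} M. Fradelizi, Sections of convex bodies through their
centroid, Arch. Math. 69 (1997), 515--522.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{K} B. Klartag, Logarithmically-concave moment measures I,
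arXiv:1309.2767.

\bibitem{L} C. Li, Greatest lower bounds on Ricci curvature for toric
Fano manifolds, Adv. Math. 226 (2011), 4921--4932.

\bibitem{S} G. Sz\'ekelyhidi, Greatest lower bounds on the Ricci
curvature of Fano manifolds, Compos. Math. 147 (2011), 319--331;
arXiv:0903.5504.

\bibitem{T2} G. Tian, On stability of the tangent bundles of Fano
varieties, Internat. J. Math. 3 (1992), 401--413.

\bibitem{T} G. Tian, Canonical Metrics in K\"ahler Geometry,
Birkh\"auser, 2000.

\bibitem{WZ} X.-J. Wang, X. Zhu, K\"ahler--Ricci solitons on toric
manifolds with positive first Chern class, Adv. Math. 188 (2004),
87--103.

\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation I, Comm. Pure Appl.
Math. 31 (1978), 339--411.
\end{thebibliography}
\end{document}
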